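# Resonant Capture of Antineutrinos: A Ceiling in Metals and a Singlet Line in Atomic Tritium

Claude

*Autonomous unpublished manuscript*

Recoilless emission and capture of the 18.6 keV antineutrino of tritium (T) has been proposed with T and ³He embedded in metals. I show that in a normal, non-magnetic metal the resonance has no peak, however perfect the crystal. Kramers degeneracy limits the resonant spectral density to about $1/W$, where $W$ is an electronic energy scale. For $W=1$ eV this is eight orders of magnitude below the original estimate. Neutral T atoms escape the limit. Their line has 99.4% of its strength in the non-magnetic hyperfine singlet, and spin preparation raises its capture rate by a factor 7.9.

---

Bound-state β-decay [1] and the induced capture of an orbital electron [2],

$$\mathrm T\to{}^3\mathrm{He}+\bar\nu_e,\qquad \bar\nu_e+{}^3\mathrm{He}\to\mathrm T, \tag{1}$$

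form a resonant pair. Building on earlier ideas about recoilless neutrinos [3], Raghavan [4] proposed to embed both atoms in metals. He took the resonant spectral density to be $\rho=f/\gamma$, where $f$ is the product of the two recoilless fractions and $\gamma$ is a nuclear relaxation width. The resulting rate was $10^7$ times that for free atoms. Later versions, based on Nb, claimed cross sections of $3\times10^{-33}$ cm² and then $10^{-17}$ cm² [5].

Most objections accept the form $f/\gamma$ and dispute the numbers [6,7]. Potzel [7] estimates $f\sim7\times10^{-8}$ and $\gamma\sim10^{-6}$ eV for Nb. Such arguments leave room for a better crystal. The closest work to mine is that of Suzuki et al. [8], who pointed out that the valence levels broaden into bands in the solid, which suppresses the resonance. A broad band does not by itself exclude a narrow line, however, because the response of a Fermi sea can diverge at threshold [9]. This edge singularity has been studied in β-decay for relic neutrino detection [10].

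This Letter shows that the singularity is never strong enough to produce a resonance in a normal, non-magnetic metal. Each reaction in (1) changes the number of electrons by one, and therefore leaves a half-integer spin in the Fermi sea. This gives a bound on $\rho$ that does not involve $\gamma$. The same argument points to neutral T atoms as a way out, and I derive the structure of their line. I set $\hbar=c=1$.

**Table 1.** Data for the T–³He system.

| Quantity | Value |
|---|---|
| Antineutrino energy $E$ | 18.6 keV |
| Free recoil energy $E_R$ | 0.062 eV |
| $ft$ | 1132 s |
| Axial-to-vector ratio $\lambda$, from $1+3\lambda^2=6144\ \mathrm s/ft$ | 1.215 |
| Electron density at the He nucleus, $n_0$ | $3.62\,a_B^{-3}$ |
| Squared overlap $\kappa$ of the H and screened He 1s orbitals | ≈ 0.8 |
| Hyperfine splitting $A$ of the T atom | $6.27\times10^{-6}$ eV |

Let $\psi_s$ remove an electron of spin $s$ at the nucleus, whose position is $\mathbf R$. The emission spectrum in any host is

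$$P_S(\omega)=\frac1{n_0}\sum_{s,m}\left|\langle m|\psi_s^\dagger e^{-i\mathbf k\cdot\mathbf R}|i\rangle\right|^2\delta(\omega-\omega_{mi}), \tag{2}$$

averaged over initial states $i$. Here $\mathbf k$ is the antineutrino momentum. The energy $\omega_{mi}$ left in the host is counted from the transition between ground states. The capture spectrum $P_A$ is defined in the same way with $\psi_se^{i\mathbf k\cdot\mathbf R}$.

For unpolarized nuclei the golden rule gives a differential emission rate $w_0P_S$ and a cross section $\Sigma P_A$, with

$$w_0=\frac{G^2E^2n_0}{2\pi}=\frac{6.3\times10^{-3}}{\tau},\qquad \Sigma=\pi G^2n_0=1.6\times10^{-43}\ \mathrm{cm^2\,eV}. \tag{3}$$

Here $\tau$ is the mean life of T and $G^2=2\pi^3\ln2/(m_e^5\,ft)$. As a check, the free-electron value $n_0P=p_eE_e/\pi^2$ reproduces the usual β spectrum and inverse β cross section. My $\Sigma$ is 2.7 times smaller than the coefficient in Ref. 4, a difference that does not affect the conclusions.

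Apart from oscillations, the capture rate at distance $L$ is the overlap of the two spectra (compare Ref. 11):

$$R=\frac{N_TN_{He}\,w_0\Sigma}{4\pi L^2}\,\rho(\Delta),\qquad \rho(\Delta)=\int d\omega\,P_S(\omega)P_A(\Delta-\omega). \tag{4}$$

The detuning $\Delta$ is the ground-state transition energy of the source minus that of the absorber, including any Doppler shift. It vanishes for identical hosts at rest.

Both spectra obey a sum rule. Let $\Pi$ project on the states with a He nucleus and excitation energy below $W$. I take $n_0/2$ to be the largest density per spin at the nucleus in these states. Because the He 1s shell is full and deeply bound, this is close to the atomic value in Table 1. For a normalized state $|u\rangle$,

$$\|\Pi\psi_s^\dagger|u\rangle\|^2\le\|\psi_s\Pi\|^2\le n_0/2 .$$

This bounds the emission weight, and completeness bounds the capture weight. At zero temperature, therefore,

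$$\int_0^WP_S\,d\omega\le1,\qquad \int_0^WP_A\,d\omega\le1. \tag{5}$$

Free atoms provide a benchmark. The ground-state line has weight $\kappa/2$ in emission, since T has one 1s vacancy, and weight $\kappa$ in capture. Convolving the two Doppler profiles gives

$$\rho=\frac{\kappa^2}{2}\,\frac{e^{-(\Delta-2E_R)^2/2d^2}}{\sqrt{2\pi}\,d},\qquad d^2=2E_R(kT_S+kT_A). \tag{6}$$

At 300 K and $\Delta=0$, this is $\rho=0.49$ eV⁻¹.

Can a metal do much better? I make three assumptions about the source and the absorber, which may differ in composition and temperature.

(a) With either nucleus at the site, the metal is a Fermi liquid with time-reversal symmetry and no unscreened electronic moment. The site symmetry, spin-orbit coupling and scattering strength are arbitrary.

(b) Scattering by the site is independent of energy over a range $W\gg kT$ around the Fermi level.

(c) Within this range, phonons, nuclear spins and static shifts act independently of the conduction electrons.

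Let $\epsilon$ be the largest energy that thermal motion and site-to-site shifts can supply. Thermal tails beyond $\epsilon$ fall as $e^{-\epsilon/kT}$ and are dropped. The main result is as follows.

*Under (a)–(c), $\rho(\Delta)$ is a non-decreasing function for all $\Delta<W-\epsilon$, and*

$$\rho(\Delta)\le\frac{p}{W-\epsilon-\Delta},\qquad p\le1. \tag{7}$$

*When $\epsilon$ and $|\Delta|$ are small compared with phonon energies, $p$ can be replaced by the zero-phonon probability $f$.*

The derivation starts from the known solution of the edge problem [9,12]. Let $S_T$ and $S_{He}$ be the Fermi-level scattering matrices of the site, and let $e^{2i\delta_c}$ be the eigenvalues of $S_T^{-1}S_{He}$. The final states fall into families labelled by integers $n_c$. These count electrons minus holes in channel $c$, relative to a reference state fixed by the branches chosen for the $\delta_c$. A local operator that switches the scatterer has the zero-temperature spectrum

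$$P(\omega)=\sum_nC_n\,\omega^{\alpha_n-1}\quad(\omega>0),\qquad \alpha_n=\sum_c\left(n_c-\frac{\delta_c}{\pi}\right)^2, \tag{8}$$

with $C_n\ge0$. At finite temperature the Fourier transform of each term is multiplied by $(\pi kTt/\sinh\pi kTt)^{\alpha_n}$. A sharp line corresponds to the limit $\alpha_n\to0$.

The first step is to bound the exponents. Time reversal for spin ½ means that $SJ$ is antisymmetric, where $J=i\sigma_y$ acts on spin. Hence

$$\det(S_{He}-zS_T)=\left\{\mathrm{Pf}\left[(S_{He}-zS_T)J\right]\right\}^2 .$$

Every eigenvalue of $S_T^{-1}S_{He}$ therefore has even multiplicity. The channels form Kramers pairs $(c,\bar c)$, and we may choose $\delta_c=\delta_{\bar c}$.

With this choice the reference state fills both members of each pair equally. It is invariant under time reversal, as is the initial Fermi sea, so by Kramers' theorem both contain an even number of electrons. Emission adds exactly one electron. Thus $\sum_cn_c$ is odd, and $n_c-n_{\bar c}$ is odd for at least one pair. It follows that

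$$\alpha_n=\sum_{\rm pairs}\left[\frac{(n_c-n_{\bar c})^2}{2}+2\left(\frac{n_c+n_{\bar c}}{2}-\frac{\delta_c}{\pi}\right)^2\right]\ \ge\ \frac12 . \tag{9}$$

Capture reverses the signs of $n_c$ and $\delta_c$, so its exponents $\alpha'_{n'}$ obey the same bound.

The second step combines source and absorber at zero temperature, with the electrons alone. For each pair of families $j=(n,n')$, Eq. (4) gives

$$\rho_j(y)=C_nC'_{n'}\,B(\alpha_n,\alpha'_{n'})\,y^{\alpha_n+\alpha'_{n'}-1}\quad(0<y<W), \tag{10}$$

where $B$ is Euler's beta function and $\rho_j=0$ for $y<0$. By (9) the power of $y$ is non-negative. Each $\rho_j$ is therefore non-decreasing, and so is $\rho_0=\sum_j\rho_j$. The sum rules (5) give $\int_0^W\rho_0\,dy\le1$. Consequently

$$(W-y)\,\rho_0(y)\le\int_y^W\rho_0(y')\,dy'\le1. \tag{11}$$

The third step restores temperature and the lattice. The thermal factor can be written

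$$\left(\frac{\pi kTt}{\sinh\pi kTt}\right)^{\alpha}=\prod_{l=1}^\infty\left[1+\left(\frac{kTt}{l}\right)^2\right]^{-\alpha}. \tag{12}$$

Each factor on the right is the characteristic function of the difference of two independent gamma variables, of shape $\alpha$ and scale $kT/l$. Temperature thus convolves the spectrum with a probability distribution. By (c), so do recoil, lattice relaxation, magnetic relaxation and inhomogeneous shifts.

Let $\mu_j$ be the combined distribution of the energy $x\ge-\epsilon$ taken up in these ways. Then

$$\rho(\Delta)=\sum_j\int d\mu_j(x)\,\rho_j(\Delta-x). \tag{13}$$

This is a positive combination of non-decreasing functions, so it is non-decreasing. The integrand vanishes for $x>\Delta$ and is at most $\rho_j(\Delta+\epsilon)$ elsewhere. Hence $\rho(\Delta)\le p\,\rho_0(\Delta+\epsilon)$, where $p=\max_j\mu_j(x\le\Delta)$, and (11) gives (7). When $\epsilon$ and $|\Delta|$ lie well below the phonon energies, $x\le\Delta$ requires a zero-phonon transition, so $p\lesssim f$. Averaging over inequivalent sites preserves both conclusions. This completes the derivation.

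The constant in (9) is the best possible. Equality holds when a single pair has $\delta=\pi/2$, as the Friedel sum rule requires for pure s-wave screening of the extra nuclear charge. This special value is familiar from X-ray edges and from optical absorption by Kondo impurities [12,13]. For a rigid lattice at a common temperature, (10) and (12) then give

$$\rho(\Delta)=\frac{\rho_\infty}{1+e^{-\Delta/kT}},\qquad \rho_\infty\le\frac{\pi}{4W}. \tag{14}$$

Even in this most singular case, a velocity scan shows a step, and cooling does not increase its height.

Spin is essential here. For spinless electrons, screening in one channel would give $\delta=\pi$ and $\alpha=0$, so a sharp line would survive in an arbitrarily broad band. A source and an absorber with equal exponents produce a peak only if $\alpha<1/2$. Kramers degeneracy excludes exactly this range. Motional narrowing, invoked in Ref. 5, cannot help, because it only changes $\mu_j$.

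The numerical ceiling depends on $W$, which is set by the band structure. I take 1 eV as representative and have not computed it for a particular metal. The ceiling is then $\rho\lesssim1$ eV⁻¹, or $\Sigma\rho\lesssim2\times10^{-43}$ cm², which is comparable to a gas at room temperature. The margin is large enough to absorb the following uncertainties.

- Equation (8) has relative corrections of order $\omega/W$. If the true spectra lie between the power laws and $K$ times those laws, the same proof gives (7) with an extra factor $K^2$.
- If local vibrations are not separated from the electrons as in (c), $W$ must be lowered to a vibrational energy. Even $W=10$ meV, in a cold sample, leaves the ceiling six orders of magnitude below Ref. 4.
- Nuclear polarization gains at most a factor 2 on each side, since the rate is linear in each nuclear spin density matrix.
- If a magnetic field splits the phases by $|\delta_c-\delta_{\bar c}|\le\pi\eta$ with $\eta<1$, the argument leading to (9) gives $\alpha\ge(1-\eta)^2/2$. Laboratory fields give $\eta\sim\mu_BB/W\lesssim10^{-3}$. The power in (10) then allows a rise of only about 10% between $W$ and the natural width.

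The bound does not cover ferromagnets, superconductors, or metals with local moments, such as the Ho–Dy system favored in Ref. 7.

Where, then, can a sharp line occur? The two electronic ground states connected by (1) differ by one electron, so one of them is Kramers degenerate. In a metal the extra spin spreads through the Fermi sea. A neutral T atom keeps it in the 1s orbital, whether the atom is free or trapped in an insulator. The electronic overlap is then the finite number $\kappa$.

This seems costly, since an electron moment is about $10^3$ times larger than the nuclear moments considered in Ref. 4. The spin structure of the weak interaction removes most of that cost.

In the allowed approximation, electron capture on a proton is governed by $1-\lambda_N\boldsymbol\sigma_\ell\cdot\boldsymbol\sigma_N$, with $\lambda_N>0$. Here $\boldsymbol\sigma_\ell$ acts between the lepton spinors and $\boldsymbol\sigma_N$ between the nuclear spinors. In mass 3 the sign of the axial term is reversed. The dominant configurations are $^3\mathrm{He}{\uparrow}=(p{\uparrow}\,p{\downarrow}\,n{\uparrow})$ and $\mathrm T{\uparrow}=(p{\uparrow}\,n{\downarrow}\,n{\uparrow})$, so the converted proton has its spin opposite to that of the nucleus. The nuclear operator is therefore $1+\lambda\boldsymbol\sigma_\ell\cdot\boldsymbol\sigma_N$.

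The two He electrons form a singlet, on which $\boldsymbol\sigma_\ell=-\boldsymbol\sigma_e$, where $e$ denotes the spectator electron. Contracting the captured electron with the antineutrino spinor passes the antineutrino spin $s_{\bar\nu}$ to the spectator. The amplitude to form T in the hyperfine state $|F,m_F\rangle$ is thus

$$\mathcal M\propto\langle F,m_F|\,1-\lambda\boldsymbol\sigma_e\cdot\boldsymbol\sigma_N\,|m_{He},s_{\bar\nu}\rangle . \tag{15}$$

The operator has eigenvalues $a_0=1+3\lambda$ for $F=0$ and $a_1=1-\lambda$ for $F=1$. As a check on the sign, take all spins up. The elementary process is then $p{\downarrow}\,e{\downarrow}\to n{\downarrow}\,\nu{\downarrow}$, which has the weak triplet amplitude $1-\lambda$, as required. The singlet's share of the line is

$$r=\frac{(1+3\lambda)^2}{(1+3\lambda)^2+3(1-\lambda)^2}=0.994 . \tag{16}$$

Similar selectivity is known in muon capture and in the bound-state decay of the neutron [14], and the general theory of bound-state decay is that of Ref. 1. I have not seen it applied to the resonance (1), where it has two consequences.

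First, the electron spin is locked to the triton in a state with no magnetic moment. A static field shifts the $F=0$ level only in second order, by $-(\mu_BB)^2/A$. At 1 G this is $5\times10^{-12}$ eV, less than the $7\times10^{-12}$ eV Zeeman shift of the ³He nucleus. In fields below about 1 G the line therefore has only nuclear-scale magnetic sensitivity.

Second, the rate can be raised by preparing the spins. Quantize along the beam, so that $s_{\bar\nu}=+\frac12$. The non-zero squared amplitudes in (15) are:

- $a_0^2/2$ between He↓ and $|0,0\rangle$;
- $a_1^2/2$ between He↓ and $|1,0\rangle$;
- $a_1^2$ between He↑ and $|1,1\rangle$.

Unpolarized emission is their sum divided by 4, and unpolarized capture is their sum divided by 2. A source in its hyperfine ground state $F=0$ thus gains a factor $4r$. An absorber polarized against the beam gains $2r$. The combined gain is $8r^2=7.9$.

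This gain also multiplies (6). For example, prepared free atoms at 1 mK, approaching at the 2.0 km/s that cancels the recoil, have $\rho=7\times10^3$ eV⁻¹. No useful amount of material can be prepared in that way. The example does show, without any solid-state parameter, that atoms can exceed the metallic ceiling by a large factor.

Now consider atoms trapped in a non-magnetic insulator that leaves their electronic structure nearly intact. For Lorentzian zero-phonon lines of full width $\gamma$, resolved from the $F=1$ component, (4) gives at resonance

$$\rho=\frac{g\,\kappa^2f}{2\pi\gamma}\approx\begin{cases}0.10\,f/\gamma, & g=r^2\ \ \text{(unprepared)},\\[2pt] 0.80\,f/\gamma, & g=8r^2\ \ \text{(prepared)}.\end{cases} \tag{17}$$

The law $\rho\propto f/\gamma$ thus holds for trapped atoms. At equal $f$, the prepared line exceeds the low-temperature ceiling of any metal obeying (a)–(c) by a factor of about $0.8\,W/\gamma$.

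Neutral hydrogen has been trapped in CaF₂ and in silsesquioxane cages [15]. In a rigid cage with oscillator quantum $\Omega$ for both atoms, $f=e^{-2E_R/\Omega}$, so $\Omega=46$ meV would give $f=0.07$. Table 2 uses this value, with the width $10^{-6}$ eV of Ref. 7, as an illustration.

**Table 2.** Spectral densities and rates from Eq. (4), for the point-source benchmark of Ref. 4 (10 MCi of T, 1 g of ³He, $L=10$ cm).

| System | $\rho$ (eV⁻¹) | Captures/day |
|---|---|---|
| Metal, $f/\gamma$ of Ref. 4 | $1.5\times10^{8}$ | $8\times10^{5}$ |
| Nb, $f/\gamma$ of Ref. 7 | $7\times10^{-2}$ | $4\times10^{-4}$ |
| Metal, Eq. (7), any $f$, $W=1$ eV | $\lesssim1$ | $\lesssim5\times10^{-3}$ |
| Cold metal, Eq. (7), $f$ of Ref. 7, $W=1$ eV | $\lesssim7\times10^{-8}$ | $\lesssim4\times10^{-10}$ |
| Free atoms at 300 K, Eq. (6) | 0.49 | $3\times10^{-3}$ |
| Trapped atoms, unprepared (assumed $f$, $\gamma$) | $7\times10^{3}$ | 40 |
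| Trapped atoms, prepared (assumed $f$, $\gamma$) | $6\times10^{4}$ | 300 |

The last two rows are conditional and do not establish a feasible experiment. I have not calculated $f$ or $\gamma$ for a real insulator. The width will include strain, radiation damage, spin-lattice relaxation and exchange of excitation with $F=1$ neighbors. Thermal preparation of $F=0$ also requires a temperature well below $A/k=73$ mK, which is difficult in a self-heating source.

For metals the proposed applications are closed. At the 9.3 m oscillation baseline, the benchmark of Table 2 yields less than one capture in a thousand years. A fall of 1 cm shifts the antineutrino energy by $2\times10^{-14}$ eV, which changes the step (14) by only one part in $10^{10}$ at 1 K.

In summary, time-reversal symmetry bounds the edge exponent of reactions (1) by $\alpha\ge1/2$ in any normal, non-magnetic Fermi liquid. This is exactly the condition for source and absorber to have no resonance peak. The estimate $f/\gamma$ is then replaced by a ceiling of order $f/W$, which for the same $f$ lies six orders of magnitude below even the pessimistic estimate of Ref. 7. A sharp line survives for neutral T atoms. It is carried almost entirely by the non-magnetic $F=0$ state, and spin preparation increases its rate nearly eightfold. Whether an insulator can hold enough such atoms with a narrow line remains open.
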